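\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\def\dd{\,\mathrm{d}}
\def\CA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\CS{\mathcal{S}}
\def\CU{\mathcal{U}}
\def\Tr{\mathrm{Tr}}
\def\re{\operatorname{Re}}

\title[A short proof of the hypertrace characterization of property (T)]{A short proof of the hypertrace and entropy gap characterizations of property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou proved that a separable $\mathrm{II}_1$ factor $M$ fails property (T) exactly when some von Neumann algebra containing $M$ carries a hypertrace but no normal one, and exactly when $M$ has no entropy gap. We give a short proof that starts from the definition of property (T). It rests on one resolvent inequality for completely positive maps and one application of the Cauchy--Schwarz inequality to the Furstenberg entropy. It uses neither operator-valued semicircular systems nor Tan's theorem on weakly mixing bimodules, and it yields the latter as a corollary. We also recover the parallel characterizations of the Haagerup property.
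\end{abstract}

\maketitle

\section{Introduction}

Property (T) of a countable group can be read off from its nonsingular actions. By results of Nevo \cite{Ne03} and Bowen--Hartman--Tamuz \cite{BHT16}, it holds precisely when the Furstenberg entropies of the ergodic, properly nonsingular actions stay away from zero. Arano--Isono--Marrakchi \cite{AIM21} showed that it fails precisely when some nonsingular action has an invariant mean without having an invariant probability measure.

For a $\mathrm{II}_1$ factor $M$, inclusions $M\subset\CA$ play the role of actions, and hypertraces play the role of invariant means. Das--Peterson \cite{DP22} defined Furstenberg entropy in this setting and extended Nevo's theorem to it. Answering a question of Marrakchi, Zhou obtained the converse as part of the following theorem. The terminology is recalled in Section \ref{prelim} and Definition \ref{def gap}.

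\begin{letterthm}[{\cite[Theorem A]{Zh24}}]\label{thm A}
For a separable $\mathrm{II}_1$ factor $(M,\tau)$, the following are equivalent.
\begin{itemize}
\item[(i)] Property (T) fails for $M$;
\item[(ii)] For some inclusion $M\subset\CA$, the $M$-bimodule $L^2(\CA)$ has almost central unit vectors and its only central vector is $0$;
\item[(iii)] For some inclusion $M\subset\CA$, hypertraces on $\CA$ exist and none of them is normal;
\item[(iv)] For some inclusion $M\subset\CA$, conditional expectations $\CA\to M$ exist and none of them is normal;
\item[(v)] Some inclusion $M\subset\CA$ has almost vanishing Furstenberg entropy and no normal conditional expectation;
\item[(vi)] $M$ has no entropy gap.
\end{itemize}
\end{letterthm}

The proof in \cite{Zh24}, which is the only one we know of, has three substantial ingredients. The first is Tan's analogue \cite{Ta23} of the Bekka--Valette theorem \cite{BV93}: a factor without property (T) has a weakly mixing bimodule with almost central vectors. Tan's proof draws on Connes' spectral gap theorem for full factors and on an analysis of finite index inclusions. The second is the construction of $\CA$ as a corner of the basic construction of Shlyakhtenko's $M$-valued semicircular system \cite{Sh99}. The third is an entropy estimate, obtained from an integral formula for the logarithm, an operator inequality from \cite{Zh24b} and a hyperstate of finite von Neumann entropy.

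We prove Theorem \ref{thm A} without any of these. If property (T) fails, there are symmetric completely positive maps $\Phi_n\to\mathrm{id}$ and unitaries $u_n$ such that $x_n=u_n-\Phi_n(u_n)$ stays away from $0$ in $L^2(M)$. After passing to a subsequence, the resolvents
$$R_m=\Big(1+\sum_{n\geq m}n(1-\Phi_n)\Big)^{-1}$$
are completely positive maps tending to the identity, and each $R_m$ nearly annihilates the range of $1-\Phi_n$ for large $n$. We take for $\CA$ the commutant of the right action on the sum of their GNS bimodules. The main point is to test $R_m$ on the elements $x_n$, where its smallness is automatic, instead of searching for unitaries that witness weak mixing. Because $M$ is a simple algebra, this already excludes a normal conditional expectation. For the entropy, we integrate the scalar inequality $-\log\lambda\leq2\lambda^{-1/2}(1-\lambda^{1/2})$ and apply Cauchy--Schwarz.

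Several of the tools are borrowed. Generators built from series of terms $1-\Phi_n$, and their resolvents, were used by Sauvageot \cite{Sa99} and Jolissaint--Martin \cite{JM04} for approximation properties. Related unbounded generators enter the study of property (T) in \cite{BV93} and in Peterson's work \cite{Pe09}. Central states on the commutant of a right action belong to the theory of amenable correspondences \cite{AD95}. Our preparation of almost invariant hyperstates, including the averaging by a geometric series, follows \cite{Zh24}. The implication (vi) $\Rightarrow$ (i) is the argument of \cite[Theorem 6.2]{DP22}. We include it because it is stated there for finitely many generators and irreducible inclusions. Beyond definitions, the proof of Theorem \ref{thm A} quotes only textbook facts.

The same choice of $\CA$ also gives the second theorem of \cite{Zh24}.

\begin{letterthm}[{\cite[Theorem B]{Zh24}}]\label{thm B}
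For a separable $\mathrm{II}_1$ factor $(M,\tau)$, the following are equivalent.
\begin{itemize}
\item[(i)] The Haagerup property holds for $M$;
\item[(ii)] For some inclusion $M\subset\CA$, the $M$-bimodule $L^2(\CA)$ is mixing and has almost central unit vectors;
\item[(iii)] Some inclusion $M\subset\CA$ with $L^2(\CA)$ mixing has a hypertrace;
\item[(iv)] Some inclusion $M\subset\CA$ with $L^2(\CA)$ mixing has almost vanishing Furstenberg entropy.
\end{itemize}
\end{letterthm}

\noindent{\bf Conventions.} Throughout, $(M,\tau)$ is a $\mathrm{II}_1$ factor. As in \cite{Zh24}, von Neumann algebras have separable predual, bimodules are separable, and inclusions are unital and normal. Inner products are linear in the first variable. We regard $M$ as a subspace of $L^2(M)$. We write $[x,\xi]=x\xi-\xi x$ for a vector $\xi$ in a bimodule, and $a\omega a^*=\omega(a^*\,\cdot\,a)$ for a functional $\omega$. Recall that $\tau$ is the only tracial state on $M$, normal or not, and that $M$ has no two-sided ideals other than $0$ and $M$.

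\section{Preliminaries}\label{prelim}

The material in this section is standard. General references are \cite{AP17} and \cite{TakII}.

\subsection{Hyperstates and conditional expectations}\label{hyperstate}

Let $M\subset\CA$ be an inclusion. A \textbf{hyperstate} is a state on $\CA$ extending $\tau$. A \textbf{hypertrace} is a state $\psi$ with $u\psi u^*=\psi$ for all $u\in\CU(M)$. It is a hyperstate by uniqueness of the trace.

If $E:\CA\to M$ is a conditional expectation, then $\tau\circ E$ is a hypertrace. Conversely, let $\psi$ be a hypertrace. For $T\in\CA_+$ and $x\in M_+$, the number $\psi(Tx)=\psi(x^{1/2}Tx^{1/2})$ lies between $0$ and $\|T\|\tau(x)$. Hence the formula $\tau(E(T)x)=\psi(Tx)$ defines a positive unital $M$-bimodular map $E:\CA\to M$. The same formula shows that $E$ is normal if and only if $\psi$ is.

A normal hyperstate on $B(L^2(M))$ can be written as
\begin{equation}\label{phi}
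\varphi=\sum_k\langle\,\cdot\,z_k,z_k\rangle,\qquad z_k\in M,\quad\sum_kz_kz_k^*=1
\end{equation}
(see \cite[Proposition 2.8]{DP22}, where $z_k^*$ is written for our $z_k$). It is \textbf{regular} if also $\sum_kz_k^*z_k=1$, and \textbf{strongly generating} if the $z_k$ generate a weakly dense unital subalgebra of $M$.

We fix self-adjoint unitaries $(v_k)_{k\geq1}$ that generate $M$, and put
$$\varphi_0=\sum_{k\geq1}2^{-k}\langle\,\cdot\,v_k,v_k\rangle.$$
This is a normal regular strongly generating hyperstate.

\subsection{The standard form and entropy}\label{entropy}

Let $(\CA,L^2(\CA),J,L^2(\CA)_+)$ be the standard form \cite{Ha75}, with right action $\xi x=Jx^*J\xi$. Every $\omega\in\CA_*^+$ is implemented by a unique vector $\xi_\omega\in L^2(\CA)_+$. For a unitary $u$, one has $\xi_{u\omega u^*}=u\xi_\omega u^*$, so the Powers--St\o rmer inequality gives
\begin{equation}\label{PS}
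\|[u,\xi_\omega]\|^2\leq\|u\omega u^*-\omega\|.
\end{equation}

Let $\zeta$ be a normal faithful hyperstate on $\CA$, with vector $\xi=\xi_\zeta$ and modular operator $\Delta$. From modular theory we need only the identities
\begin{equation}\label{modular}
\Delta^{1/2}x\xi=Jx^*\xi=\xi x\quad(x\in\CA),\qquad\Delta^{-1/2}S\xi=JS^*\xi\quad(S\in\CA').
\end{equation}
For $x\in M$, let $\nu_x$ be the spectral measure of $\Delta$ at the vector $x\xi$, a measure on $(0,\infty)$. Since $\zeta|_M=\tau$, we have $\|x\xi\|=\|\xi x\|=\|x\|_2$. Therefore
\begin{equation}\label{moments}
\int(1-\lambda)\dd\nu_x(\lambda)=0,\qquad\int(1-\lambda^{1/2})^2\dd\nu_x(\lambda)=\|[x,\xi]\|^2.
\end{equation}
For $\varphi$ as in \eqref{phi}, the \textbf{Furstenberg entropy} \cite{DP22} is $-\varphi(e\log\Delta\,e)$, where $e$ is the projection onto $\overline{M\xi}\cong L^2(M)$. Explicitly,
$$h_\varphi(\CA,\zeta)=\sum_k\int-\log\lambda\dd\nu_{z_k}(\lambda).$$
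Each term lies in $[0,+\infty]$, because $-\log\lambda\geq1-\lambda$.

\subsection{Bimodules, property (T) and the Haagerup property}\label{bimodules}

A vector $\xi$ in an $M$-bimodule $H$ is \textbf{central} if $[x,\xi]=0$ for all $x\in M$. A sequence $(\xi_n)$ is \textbf{almost central} if $\|[x,\xi_n]\|\to0$ for all $x\in M$. \textbf{Property (T)} \cite{CJ85} means that every bimodule with almost central unit vectors has a non-zero central vector.

The bimodule $H$ is \textbf{left mixing} if $\sup_{\|y\|\leq1}|\langle u_n\xi y,\eta\rangle|\to0$ for all $\xi,\eta\in H$ whenever $u_n\in\CU(M)$ tends weakly to $0$. It is \textbf{mixing} if this also holds with the two sides exchanged. As in \cite{Zh24}, the \textbf{Haagerup property} means that some mixing bimodule has almost central unit vectors (see \cite{OOT17}).

Suppose that $M\subset\CA\subset B(H)$, where $M$ acts on the left and $\CA$ commutes with the right action. Then $\langle T\xi u,\xi u\rangle=\langle T\xi,\xi\rangle$ for $T\in\CA$ and $u\in\CU(M)$, and so
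\begin{equation}\label{vector state}
|\langle u^*Tu\xi,\xi\rangle-\langle T\xi,\xi\rangle|\leq2\|T\|\,\|\xi\|\,\|[u,\xi]\|.
\end{equation}
Thus a central unit vector defines a normal hypertrace on $\CA$. Likewise, if $(\xi_n)$ is almost central and $\|\xi_n\|\to1$, then every weak$^*$ cluster point of the functionals $\langle\,\cdot\,\xi_n,\xi_n\rangle$ is a hypertrace on $\CA$.

\subsection{Subtracial vectors and completely positive maps}\label{cp}

Let $\CC$ be the set of completely positive maps $\Phi:M\to M$ with $\Phi(1)\leq1$ and $\tau\circ\Phi\leq\tau$. Such maps are normal and extend to contractions of $L^2(M)$, so we view $\CC$ as a subset of $B(L^2(M))$. It is convex and stable under products. It is also strongly closed, since the unit ball of $M$ is closed in $L^2(M)$.

A vector $\xi\in H$ is \textbf{subtracial} if $\|x\xi\|\leq\|x\|_2$ and $\|\xi x\|\leq\|x\|_2$ for all $x\in M$. In this case $y\mapsto\xi y$ extends to a right $M$-modular contraction $L_\xi:L^2(M)\to H$. The formula $\Phi_\xi(x)=L_\xi^*xL_\xi$ defines an element of $\CC$, and
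\begin{equation}\label{coefficient}
\Phi_\xi(x)y=L_\xi^*(x\xi y),\qquad\tau(\Phi_\xi(x)y)=\langle x\xi y,\xi\rangle\qquad(x,y\in M).
\end{equation}
By the GNS construction, every $\Phi\in\CC$ equals $\Phi_\xi$ for a subtracial vector $\xi$ in a bimodule in which $M\xi M$ is total \cite[Chapter 13]{AP17}.

Subtracial vectors are produced by truncation. Let $\xi$ be a vector in a left $M$-module, and write $\langle x\xi,\xi\rangle=\tau(xg)$ with $g\in L^1(M)_+$. Put $a=f(g)\in M$, where $f(t)=\max(1,t)^{-1/2}$. Then $a$ is a positive contraction with trivial kernel. Since $tf(t)^2\leq1$ and $t(1-f(t))^2\leq|t-1|$, we have
\begin{equation}\label{truncation}
\|xa\xi\|\leq\|x\|_2\quad(x\in M),\qquad\|\xi-a\xi\|^2\leq\|g-1\|_1.
\end{equation}
We recall the usual consequence and its proof (see \cite[Lemma 13.3.11]{AP17} and \cite[Lemma 2.2]{Ta23}).

\begin{lemma}\label{subtracial}
If $H$ has almost central unit vectors, then $H^{\oplus\infty}$ has an almost central sequence of subtracial vectors whose norms tend to $1$.
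\end{lemma}

\begin{proof}
Let $(\xi_i)$ be almost central unit vectors. By uniqueness of the trace, the states $x\mapsto\langle x\xi_i,\xi_i\rangle$ and $x\mapsto\langle\xi_ix,\xi_i\rangle$ tend weakly to $\tau$ in $M_*$. By Mazur's theorem in $M_*\oplus M_*$, there are finitely supported probability vectors $(t_{n,i})_{i\geq n}$ such that the left and right states of $\eta_n=\bigoplus_{i\geq n}t_{n,i}^{1/2}\xi_i$ both tend to $\tau$ in norm. The unit vectors $\eta_n$ are almost central. Let $a_n$ and $b_n$ be the truncations \eqref{truncation} of $\eta_n$ for the left and right actions. Then $a_n\eta_nb_n$ is subtracial, and
$$\|\eta_n-a_n\eta_nb_n\|\leq\|\eta_n-a_n\eta_n\|+\|\eta_n-\eta_nb_n\|\to0.$$
So $(a_n\eta_nb_n)$ is the required sequence.
\end{proof}

\section{Resolvents, hyperstates and entropy estimates}

The first lemma provides the maps from which $\CA$ will be built.

\begin{lemma}\label{resolvent}
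Let $\Phi_n\in\CC$ be self-adjoint operators on $L^2(M)$ that tend strongly to $1$. After passing to a subsequence of $(\Phi_n)$, there exist $R_m\in\CC$ such that $R_m\to1$ strongly and
$$\|R_m(1-\Phi_n)\|_{B(L^2(M))}^2\leq2/n\qquad(n\geq m).$$
\end{lemma}

\begin{proof}
Put $D_n=1-\Phi_n$, so that $0\leq D_n\leq2$. Choose a dense sequence $(y_j)$ in $L^2(M)$, and pass to a subsequence with $\langle D_ny_j,y_j\rangle\leq2^{-n}$ for $j\leq n$. For $N\geq m$, let $c=\sum_{n=m}^Nn$ and $\Psi=c^{-1}\sum_{n=m}^Nn\Phi_n\in\CC$. Then
$$R_{m,N}:=\Big(1+\sum_{n=m}^NnD_n\Big)^{-1}=(1+c-c\Psi)^{-1}=\sum_{l\geq0}\frac{c^l}{(1+c)^{l+1}}\Psi^l$$
belongs to $\CC$, since the coefficients of the last series add up to $1$. Inversion reverses the order of positive invertible operators. Hence, as $N\to\infty$, the $R_{m,N}$ decrease to a strong limit $R_m\in\CC$ with $0\leq R_m\leq1$.

From $1-(1+t)^{-1}\leq t$ for $t\geq0$, we get for $m\geq j$
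$$\|(1-R_m)y_j\|_2^2\leq\langle(1-R_m)y_j,y_j\rangle\leq\sum_{n\geq m}n2^{-n}.$$
So $R_m\to1$ strongly. For $n\geq m$, we have $R_m^2\leq R_m\leq(1+nD_n)^{-1}$, and therefore
$$D_nR_m^2D_n\leq D_n^2(1+nD_n)^{-1}\leq D_n/n\leq2/n.$$
This is the required bound on $\|R_mD_n\|^2$.
\end{proof}

The remaining lemmas are needed only for comparing conditions (ii), (v) and (vi) with the others. We write $\CS(\CA)$ for the convex set of normal faithful hyperstates on $\CA$.

\begin{lemma}\label{Day}
If $\CA$ has a hypertrace $\psi$, then there are $\zeta_n\in\CS(\CA)$ such that $\|v_k\zeta_nv_k-\zeta_n\|\to0$ for every $k$.
\end{lemma}

\begin{proof}
Choose a net of normal faithful states $\omega_i$ converging weak$^*$ to $\psi$. Then $\omega_i|_M\to\tau$ weakly in $M_*$. After taking convex combinations, we may assume that $\omega_i|_M\to\tau$ in norm. Let $a_i\in M$ be the truncation \eqref{truncation} of $\xi_{\omega_i}$, and put $\omega_i'=a_i\omega_ia_i$. Then $\omega_i'|_M\leq\tau$ and $\|\omega_i'-\omega_i\|\to0$. Moreover, $\omega_i'$ is faithful because $a_i$ has trivial kernel. Extend $\tau-\omega_i'|_M$ to some $\rho_i\in\CA_*^+$. Since $\|\rho_i\|=1-\omega_i'(1)\to0$, the elements $\omega_i'+\rho_i$ of $\CS(\CA)$ converge weak$^*$ to $\psi$.

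Consequently, for each $n$, the convex set
$$\{(v_k\zeta v_k-\zeta)_{k\leq n}\mid\zeta\in\CS(\CA)\}\subset(\CA_*)^n$$
has $0$ in its weak closure, and hence in its norm closure.
\end{proof}

Next we compare entropy with commutators, in both directions.

\begin{lemma}\label{two bounds}
Let $\zeta\in\CS(\CA)$, and let $\xi$ and $\nu_x$ be as in Subsection \ref{entropy}.
\begin{itemize}
\item[(1)] For $x\in M$, we have $\int-\log\lambda\dd\nu_x\geq\|[x,\xi]\|^2$.
\item[(2)] If $x\in M$ and $x\zeta x^*\leq C\zeta$, then $\int-\log\lambda\dd\nu_x\leq2C^{1/2}\|[x,\xi]\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Applying $\log t\leq t-1$ to $t=\lambda^{1/2}$ and to $t=\lambda^{-1/2}$ gives
$$(1-\lambda^{1/2})^2+(1-\lambda)\leq-\log\lambda\leq2\lambda^{-1/2}(1-\lambda^{1/2}).$$
The left inequality and \eqref{moments} prove (1).

Under the hypothesis of (2), the map $T\xi\mapsto Tx\xi$ $(T\in\CA)$ extends to an operator $S\in\CA'$ with $\|S\|^2\leq C$ and $S\xi=x\xi$. By \eqref{modular},
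$$\int\lambda^{-1}\dd\nu_x=\|\Delta^{-1/2}S\xi\|^2=\|S^*\xi\|^2\leq C.$$
Now integrate the right inequality, and use Cauchy--Schwarz and \eqref{moments}.
\end{proof}

\begin{lemma}\label{small entropy}
Let $\varphi$ be a normal regular strongly generating hyperstate. Let $M\subset\CA_n$ be inclusions, and let $\zeta_n\in\CS(\CA_n)$ satisfy $h_\varphi(\CA_n,\zeta_n)\to0$. Then $\|[x,\xi_{\zeta_n}]\|\to0$ for every $x\in M$.
\end{lemma}

\begin{proof}
By the Leibniz rule, the elements $x$ with this property form a unital subalgebra of $M$. It contains every $z_k$ of \eqref{phi} by Lemma \ref{two bounds}(1). So it is weakly dense, and hence $\|\cdot\|_2$-dense. It is also $\|\cdot\|_2$-closed in $M$, since $\|[x,\xi_{\zeta_n}]\|\leq2\|x\|_2$.
\end{proof}

\section{Proofs of the main results}

We use the following notions from \cite{Zh24}.

\begin{definition}\label{def gap}
An inclusion $M\subset\CA$ has \textbf{almost vanishing Furstenberg entropy} if $\inf_{\zeta\in\CS(\CA)}h_\varphi(\CA,\zeta)=0$ for some normal regular strongly generating hyperstate $\varphi$ on $B(L^2(M))$.

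The factor $M$ has \textbf{entropy gap} if for every normal regular strongly generating $\varphi$ there is $\epsilon>0$ such that $h_\varphi(\CA,\zeta)>\epsilon$ whenever $M\subset\CA$ has no normal conditional expectation and $\zeta\in\CS(\CA)$.
\end{definition}

We first show that conditions (ii)--(v) of Theorem \ref{thm A} describe the same inclusions.

\begin{proposition}\label{fixed inclusion}
For an inclusion $M\subset\CA$, the following are equivalent.
\begin{itemize}
\item[(a)] $L^2(\CA)$ has $M$-almost central unit vectors;
\item[(b)] $\CA$ has a hypertrace;
\item[(c)] There is a conditional expectation $\CA\to M$;
\item[(d)] $M\subset\CA$ has almost vanishing Furstenberg entropy.
\end{itemize}
Moreover, $L^2(\CA)$ has a non-zero $M$-central vector if and only if $\CA$ has a normal hypertrace, if and only if there is a normal conditional expectation $\CA\to M$.
\end{proposition}

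\begin{proof}
Subsection \ref{hyperstate} gives (b) $\Leftrightarrow$ (c) and its normal version. The rest of the last assertion follows from \eqref{vector state} and \eqref{PS}. The implication (a) $\Rightarrow$ (b) follows from \eqref{vector state}, and (d) $\Rightarrow$ (a) from Lemma \ref{small entropy}.

(b) $\Rightarrow$ (d): Take $(\zeta_n)$ from Lemma \ref{Day}. The contraction $P\omega=\sum_{k\geq1}2^{-k}v_k\omega v_k$ of $\CA_*$ preserves $\CS(\CA)$, and $\|P\zeta_n-\zeta_n\|\to0$. Put
$$\zeta_n'=\sum_{j\geq0}2^{-j-1}P^j\zeta_n\in\CS(\CA).$$
Since $\|P^j\zeta_n-\zeta_n\|\leq j\|P\zeta_n-\zeta_n\|$, we have $\|\zeta_n'-\zeta_n\|\to0$. Hence $\|v_k\zeta_n'v_k-\zeta_n'\|\to0$ for every $k$. In addition,
$$2^{-k}v_k\zeta_n'v_k\leq P\zeta_n'=2\zeta_n'-\zeta_n\leq2\zeta_n'.$$
Apply Lemma \ref{two bounds}(2) with $x=v_k$ and $C=2^{k+1}$, and then \eqref{PS}. This gives
$$h_{\varphi_0}(\CA,\zeta_n')\leq\sum_{k\geq1}2^{(3-k)/2}\|v_k\zeta_n'v_k-\zeta_n'\|^{1/2},$$
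which tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Conditions (ii)--(v) are equivalent by Proposition \ref{fixed inclusion}, and (v) $\Rightarrow$ (vi) holds by definition.

\medskip
(i) $\Rightarrow$ (iv): By Lemma \ref{subtracial}, there is a bimodule $H$ without non-zero central vectors that contains an almost central sequence of subtracial vectors $\xi_n$ with $\|\xi_n\|\to1$. Let $\bar H$ be the conjugate bimodule, with $x\bar\xi y=\overline{y^*\xi x^*}$. Replacing $H$ by $H\oplus\bar H$ and $\xi_n$ by $2^{-1/2}(\xi_n,\bar\xi_n)$ preserves these properties and makes $\langle x\xi_ny,\xi_n\rangle$ symmetric in $x$ and $y$. By \eqref{coefficient}, the maps $\Phi_n=\Phi_{\xi_n}$ are then self-adjoint on $L^2(M)$.

For $a,b,y\in M$, we have $\Phi_n(yb)-\Phi_n(y)b=L_{\xi_n}^*(y[b,\xi_n])$ by \eqref{coefficient}. This gives the first of the following inequalities, and the second follows by taking adjoints:
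\begin{equation}\label{almost bimodular}
\begin{aligned}
\|\Phi_n(yb)-\Phi_n(y)b\|_2&\leq\|y\|\,\|[b,\xi_n]\|,\\
\|\Phi_n(ay)-a\Phi_n(y)\|_2&\leq\|y\|\,\|[a^*,\xi_n]\|.
\end{aligned}
\end{equation}
Since $0\leq\Phi_n(1)\leq1$ and $\tau(\Phi_n(1))=\|\xi_n\|^2\to1$, the case $y=1$ shows that $\Phi_n\to1$ strongly. Pass to the subsequence given by Lemma \ref{resolvent}, and let $(R_m)$ be as in that lemma.

The vector of least norm in the closed convex hull of $\{u\xi_nu^*\mid u\in\CU(M)\}$ is central, so it is $0$. Hence there is $u_n\in\CU(M)$ with $\re\langle u_n\xi_nu_n^*,\xi_n\rangle\leq1/2$. The element $x_n=u_n-\Phi_n(u_n)$ satisfies
\begin{equation}\label{large}
\|x_n\|\leq2,\qquad\|x_n\|_2\geq\re\tau(x_nu_n^*)\geq1/2.
\end{equation}
For $a,b\in M$, \eqref{almost bimodular} gives $\|ax_nb-(1-\Phi_n)(au_nb)\|_2\to0$. Since $\|R_m(1-\Phi_n)\|\to0$ as $n\to\infty$, we conclude that
\begin{equation}\label{small}
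\lim_n\|R_m(ax_nb)\|_2=0\qquad(a,b\in M,\ m\geq1).
\end{equation}

Let $(K_m,\eta_m)$ be the GNS bimodule of $R_m$. Put $K=\bigoplus_mK_m$ and
$$\CA=\{T\in B(K)\mid T\text{ commutes with the right action of }M\}.$$
The left action gives an inclusion $M\subset\CA$. Since $R_m\to1$ strongly, we have $\|\eta_m\|^2=\tau(R_m(1))\to1$ and
$$\|[u,\eta_m]\|^2\leq2-2\re\tau(R_m(u)u^*)\to0\qquad(u\in\CU(M)).$$
By \eqref{vector state}, $\CA$ has a hypertrace, and hence a conditional expectation onto $M$.

Suppose that $E:\CA\to M$ is a normal conditional expectation. Fix $m$ and let $L=L_{\eta_m}:L^2(M)\to K$, so that $LL^*\in\CA$. For $a\in M$, the uniformly bounded operators $L^*ax_n:K\to L^2(M)$ vanish on $K_m^\perp$. On $K_m$, \eqref{coefficient} and \eqref{small} give
$$L^*ax_n(b\eta_mc)=R_m(ax_nb)c\to0\qquad(b,c\in M).$$
So $L^*ax_n\to0$ strongly. Put $d=E(LL^*)^{1/2}$. As $\tau\circ E$ is normal,
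$$\|dax_n\|_2^2=(\tau\circ E)(x_n^*a^*LL^*ax_n)\to0.$$
Thus $d$ belongs to
$$I=\{y\in M\mid\|yax_n\|_2\to0\text{ for every }a\in M\}.$$
This is a two-sided ideal of $M$, and $1\notin I$ by \eqref{large}. Hence $I=0$ and $d=0$.

It follows that $E(aL_{\eta_m}L_{\eta_m}^*a^*)=0$ for all $a\in M$ and all $m$. The support projection $p\in\CA$ of the normal state $\tau\circ E$ therefore satisfies $paL_{\eta_m}=0$. The ranges of the operators $aL_{\eta_m}$ are total in $K$, so $p=0$, which is impossible. This proves (iv).

\medskip
(vi) $\Rightarrow$ (i): Since there is no entropy gap, we can find a normal regular strongly generating $\varphi$, inclusions $M\subset\CA_n$ without normal conditional expectation, and $\zeta_n\in\CS(\CA_n)$ with $h_\varphi(\CA_n,\zeta_n)\to0$. The $M$-bimodule $\bigoplus_nL^2(\CA_n)$ has almost central unit vectors by Lemma \ref{small entropy}. It has no non-zero central vector by Proposition \ref{fixed inclusion}. So property (T) fails.
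\end{proof}

Tan's theorem, the starting point of \cite{Zh24}, now follows. Recall that a bimodule is \textbf{weakly mixing} on both sides exactly when it has no non-zero subbimodule of finite right or left $M$-dimension (see \cite[Section 2]{Ta23}).

For the last two proofs we use one more standard fact \cite[Chapter 8]{AP17}. The commutant $\CA$ of a right action of $M$ has a normal faithful semifinite trace $\Tr$ such that $\Tr(L_\xi L_\eta^*)=\langle\xi,\eta\rangle$ whenever $L_\xi$ and $L_\eta$ are bounded. The operators $L_\xi L_\eta^*$ are total in $L^2(\CA,\Tr)=L^2(\CA)$, and the trace of a projection is the right $M$-dimension of its range.

\begin{corollary}[Tan \cite{Ta23}]
A separable $\mathrm{II}_1$ factor without property (T) has a bimodule that is weakly mixing on both sides and has almost central unit vectors.
\end{corollary}

\begin{proof}
Take $K$ and $\CA$ from the proof of (i) $\Rightarrow$ (iv). We saw that $(\eta_m)$ is almost central and $\|\eta_m\|\to1$. If $q\in M'\cap\CA$ were the projection onto a non-zero subbimodule of finite right dimension, then $\Tr(q\,\cdot\,q)/\Tr(q)$ would be a normal hypertrace on $\CA$. So no such subbimodule exists. Since $R_m$ is self-adjoint, $\Phi_{\bar\eta_m}=\Phi_{\eta_m}$. Hence $\bar K\cong K$, and the same conclusion holds for the left dimension.
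\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Conditions (ii)--(iv) are equivalent by Proposition \ref{fixed inclusion}, and (ii) $\Rightarrow$ (i) holds by definition.

(i) $\Rightarrow$ (iii): Let $H$ be a mixing bimodule with almost central unit vectors, and let $\CA\subset B(H)$ be the commutant of the right action. By \eqref{vector state}, $\CA$ has a hypertrace. Take $\xi,\eta,\xi',\eta'\in H$ such that $L_\xi,L_\eta,L_{\xi'},L_{\eta'}$ are bounded. For $u,y\in M$,
$$\langle uL_\xi L_\eta^*y,L_{\xi'}L_{\eta'}^*\rangle_{\Tr}=\langle u\xi z,\xi'\rangle,\qquad\text{where }z=L_\eta^*yL_{\eta'}\in M.$$
Since $\|z\|\leq\|L_\eta\|\,\|L_{\eta'}\|\,\|y\|$, left mixing passes from $H$ to $L^2(\CA)$. The conjugation $J$ exchanges the two actions, so $L^2(\CA)$ is also right mixing.
\end{proof}

\end{document}
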